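# Hold-in and Pull-in Ranges of the Optical Lattice Trap for Kerr Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, at large detuning, a Kerr soliton in a dichromatically pumped microresonator moves as a damped particle in a potential that we find in closed form for any ratio of the two pumps. This law is proved from the Lugiato-Lefever equation, with an error that does not grow in time. It gives the hold-in range, in which each lattice period has one stable site, and shows that comparable pumps cut this range in two. When the main pump dominates, we determine the long-time behavior of every solution starting near a soliton. All of them lock inside a pull-in range, which for a deep lattice scales as the square root of the hold-in range. Between the two ranges, locked and slipping solitons coexist.

## 1 Introduction

Soliton microcombs link optical and microwave frequencies, and their use in clocks and low-noise oscillators requires control of the repetition rate. Taheri, Matsko and Maleki [1] proposed to obtain this control with a second continuous wave (CW) pump, whose beatnote with the main pump forms a lattice that traps the soliton. They estimated the force on a pulse of fixed phase, located its zeros at exact resonance, and observed locking numerically. The effect has since been demonstrated as sideband injection locking [2] and Kerr-induced synchronization [3]; see [4] for a review.

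Later theory has followed two routes. Formal reductions give the locking range of a weak injected tone [2, 5] and a sinusoidal Adler equation with inertia [3, 6], and hysteresis has been observed [3]. Collective coordinates and numerical methods have also been applied to other inhomogeneous drives [7, 8]. Rigorous work has concerned steady states: their continuation in the second pump [9], and their pinning by a weak drift [10]. The strongest result we know is due to Bengel and de Rijk [11], who construct bright pulses and multipulses under periodic forcing and decide their stability against small perturbations. These theorems do not say whether a soliton that is moving through the lattice will be captured.

In this work we answer that question for the Lugiato-Lefever equation (LLE) at large detuning. We prove an equation of motion that holds for all times and any pump ratio (Theorem 1). From it we obtain the hold-in range, where a stable locked soliton exists (Theorem 2), and the pull-in range, where capture is certain (Theorem 3). For a weak second pump the equation reduces to the pendulum of [3], and the hold-in range to the scaling of [2]. The potential at arbitrary pump ratio, the splitting of the hold-in range, and the proofs of capture and bistability for the field equation are, to our knowledge, new.

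Our derivation uses modulation theory with an energy bound on the radiation [12, 13]. As in [11], we subtract an exact CW background. We also choose the reference pulses so that they contain the exact steady states, an idea from the theory of slow manifolds [14].

Section 2 introduces the model and the force. Section 3 controls the remaining degrees of freedom. Section 4 derives the locking ranges, and Section 5 concludes.

## 2 Analytical Model

### 2.1 Rescaled LLE

With second-order anomalous dispersion, the model of [1] reads

$$\psi_\tau=-(1+i\zeta)\psi+id\,\psi_{\theta\theta}+i|\psi|^2\psi+F_0+F_1e^{i(\eta\theta-\nu\tau)},\qquad \theta\in\mathbb R/2\pi\mathbb Z. \tag{1}$$

Rates are in units of the half linewidth $\gamma$. Here $\zeta$ is the red detuning of the main pump, $d=D_2/2\gamma>0$, and $F_0,F_1>0$. The second pump drives mode $\eta\ge1$ and is offset by $\nu$ from the free-running comb line. A solution $\Psi(\theta-\nu\tau/\eta)$ is called *locked*, since its repetition rate is fixed by the two lasers. We define

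$$f_j=\frac{\pi F_j}{\sqrt{8\zeta}},\qquad \kappa=\eta\sqrt{d/\zeta},\qquad h=f_1\,\mathrm{sech}\frac{\pi\kappa}{2},\qquad \Delta=2d\eta^2h. \tag{2}$$

Thus $f_0=1$ is the usual soliton threshold, and $h$ is the second pump as seen by the soliton.

We fix $d$ and an arbitrary $M>1$, and take $\zeta$ large with

$$f_0,\ h,\ \Delta,\ \kappa,\ |\nu|\le M. \tag{3}$$

All constants, including those in $O(\cdot)$, depend only on $d$ and $M$ until Section 4. Condition (3) covers comparable pumps a fixed number of modes apart, a weak pump in the wing of the comb, and all cases between. For orientation, the parameters of Fig. 8 of [1] give $f_0\approx1.3$ and $\Delta\approx1.8$ and $3.2$. The scaling of [11] corresponds instead to $\Delta$ of order $\zeta$.

Put $\varepsilon=1/\zeta=\delta^2$. Since $\kappa\ge\delta\sqrt d$ and $\kappa^2h=\varepsilon\Delta/2$,

$$\varepsilon/\kappa=O(\delta),\qquad \kappa f_1=O(\varepsilon/\kappa). \tag{4}$$

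In the variables $x=\theta\sqrt{\zeta/d}$, $t=\zeta\tau$ and $u=\delta\psi$, Eq. (1) becomes

$$u_t=i(u_{xx}-u+|u|^2u)-\varepsilon u+\varepsilon c_0\big(f_0+f_1e^{i(\kappa x-\varepsilon\nu t)}\big),\qquad c_0=\sqrt8/\pi,$$

on a ring of length $L=2\pi/(\delta\sqrt d)$. We write $\langle f,g\rangle=\mathrm{Re}\int f\bar g\,dx$, and $\|\cdot\|$ for the $H^1$ norm.

This equation has an exact background solution $b=B(\kappa x-\varepsilon\nu t)$ with $B$ of period $2\pi$. Indeed, the Fourier coefficients must obey

$$[\varepsilon+i(1+\kappa^2j^2-\varepsilon\nu j)]B_j=i(|B|^2B)_j+\varepsilon c_0(f_0\delta_{j0}+f_1\delta_{j1}).$$

By (4), the bracket has modulus at least $(1+\kappa^2j^2)/2$. Contraction in the algebra with norm $\sum(1+|j|)^{10}|B_j|$, and differentiation of the equation, give

$$B(\Phi)=-i\varepsilon c_0\Big[f_0+\frac{f_1e^{i\Phi}}{1+\kappa^2}\Big]+O(\varepsilon^2),\qquad B'(\Phi)=\varepsilon c_0f_1\Big[\frac{e^{i\Phi}}{1+\kappa^2}+O(\varepsilon)\Big]. \tag{5}$$

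We now follow a pulse of position $\xi(t)$ and phase $\varphi(t)$ by setting

$$u=b+e^{i\varphi}z(x-\xi,t),\qquad \Phi=\kappa\xi-\varepsilon\nu t,\qquad \beta(x)=e^{-i\varphi}B(\kappa x+\Phi).$$

The angle $\Phi$ is the position of the pulse in the moving lattice. For any splitting $\varphi_t=\lambda_\varphi+\mu_\varphi$, $\xi_t=\lambda_\xi+\mu_\xi$, we have

$$z_t=-i\mathcal F(z)-\varepsilon z-i\mu_\varphi z+\mu_\xi z_x, \tag{6}$$

$$\mathcal F(z)=-z_{xx}+(1+\lambda_\varphi)z+i\lambda_\xi z_x-|z+\beta|^2(z+\beta)+|\beta|^2\beta .$$

The operator $\mathcal F$ is the gradient of a real functional $\mathcal S(z)$. The identities below are derived for smooth solutions and extend to $H^1$ solutions by continuous dependence on the data.

### 2.2 The force on a soliton at arbitrary pump ratio

Define the photon number, momentum and scaled momentum by

$$a=\tfrac14\int|z|^2dx,\qquad k=\tfrac14\,\mathrm{Im}\int\bar zz_x\,dx,\qquad p=2\kappa k/\varepsilon .$$

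Pairing (6) with $z$ and with $-iz_x$, and integrating by parts, gives the exact balance laws

$$a_\tau=\mathcal A:=-2a+\frac{\langle i\beta,|z|^2z\rangle+\langle i\beta^2,z^2\rangle}{2\varepsilon}, \tag{7}$$

$$p_\tau=-2p+\mathcal B,\qquad \mathcal B:=\frac{\kappa}{\varepsilon^2}\big\langle\beta_x,\ |z|^2z+2|z|^2\beta+z^2\bar\beta\big\rangle . \tag{8}$$

By (4) and (5), $\mathcal A$ and $\mathcal B$ and their derivatives in $(\varphi,\Phi,z)$ are bounded on bounded sets of $H^1$.

The unperturbed soliton is $Q=\sqrt2\,\mathrm{sech}\,x$. It satisfies $\int Q^3e^{i\kappa x}dx=\sqrt2\pi(1+\kappa^2)\,\mathrm{sech}(\pi\kappa/2)$, so at $z=Q$

$$\mathcal A=2[f_0\cos\varphi+h\cos(\Phi-\varphi)-1]+O(\varepsilon),\qquad \mathcal B=2\Delta\cos(\Phi-\varphi)+O(\varepsilon).$$

Write $f_0+he^{i\Phi}=re^{i\alpha}$ and, where $r>1$, put $R=\sqrt{r^2-1}$. Gain balances loss at the phase

$$\varphi_*(\Phi)=\alpha+\arccos(1/r).$$

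The other root is the unstable soliton branch, which we do not consider. With $\varphi=\varphi_*$ the force is $2\Delta G$, where

$$G(\Phi)=\cos\varphi_1=\frac{h+f_0\cos\Phi+f_0R\sin\Phi}{r^2},\qquad \varphi_1=\Phi-\varphi_*. \tag{9}$$

The definitions imply $f_0e^{i\varphi_*}+he^{-i\varphi_1}=1+iR$. Differentiating its real and imaginary parts gives

$$\varphi_1'=\frac{f_0\sin\varphi_*}{R},\qquad hG=(\varphi_*-R)'. \tag{10}$$

A soliton of momentum $k$ moves with speed $2k$. We therefore expect $s=(\Phi,p)$ to obey

$$s_\tau=V_0(s):=\big(p-\nu,\ -2p+2\Delta G(\Phi)\big). \tag{11}$$

This describes a particle with friction coefficient 2 in the tilted potential $4d\eta^2(R-\varphi_*)+2\nu\Phi$.

Equation (11) is so far formal. The radiation and the amplitude-phase oscillation are damped at the same rate as the pulse motion, so they cannot be eliminated as rapidly decaying variables. The next Section shows that they nevertheless stay small.

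## 3 Soliton Motion in the Presence of Radiation

### 3.1 Reference pulse

Explicit localized functions are multiplied by an even cutoff equal to one for $|x|\le L/4$. Identities between them then hold up to $O(e^{-cL})$, which is absorbed in the errors below. Let

$$\mathcal Lw=-w_{xx}+w-Q^2(2w+\bar w),\qquad e_a=Q+xQ',\qquad e_k=ixQ .$$

Then $\mathcal Le_a=-2Q$, $\mathcal Le_k=-2iQ'$, $\langle Q,e_a\rangle=2$ and $\langle iQ',e_k\rangle=-2$. Weinstein [12] proved on the line that

$$\langle\mathcal Lw,w\rangle\ge c\|w\|^2\quad\text{on}\quad H_\perp=\{w\in H^1:\ w\perp Q,\ iQ',\ ie_a,\ ie_k\}. \tag{12}$$

A partition of unity on the scale $L$ transfers (12) to the ring, uniformly for large $L$.

Given $(\varphi,\Phi,a,k)$ with $(a,k)$ near $(1,0)$, we seek $Z\in H^3$ and four real multipliers such that

$$-i\mathcal F(Z)-\varepsilon Z=\lambda_ae_a+\lambda_ke_k,\qquad Z\perp ie_a,\ ie_k, \tag{13}$$

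with $Z$ having photon number $a$ and momentum $k$. For $\varepsilon=0$ and $\beta=0$ the solution is

$$Z=Q_ae^{ikx/a},\quad Q_a=aQ(ax),\quad \lambda_\varphi=a^2-1+k^2/a^2,\quad \lambda_\xi=2k/a,\quad \lambda_a=\lambda_k=0 .$$

The linearization at $Q$ is the equation for $\mathcal L$ with the four constraints in (12) and their Lagrange multipliers. It has a bounded inverse by (12) and elliptic regularity. The terms containing $\beta$ vanish at $z=0$, so they are $O(\varepsilon)$ in $H^1$ uniformly in $L$. The implicit function theorem therefore solves (13). The solution differs from the one above by $O(\varepsilon)$, together with four derivatives in $(\varphi,\Phi,a,k)$.

We need the first correction to the multipliers. At $(a,k)=(1,0)$, the function $Z_1=Z-Q$ obeys

$$\mathcal LZ_1+\lambda_\varphi Q+i\lambda_\xi Q'-Q^2(2\beta+\bar\beta)=i(\varepsilon Q+\lambda_ae_a+\lambda_ke_k)+O(\varepsilon^2).$$

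The constraints give $\langle Z_1,Q\rangle,\langle Z_1,iQ'\rangle=O(\varepsilon^2)$. Pairing with $e_a$ and $e_k$ yields

$$2\lambda_\varphi=3\langle\beta,Q^2e_a\rangle+O(\varepsilon^2),\qquad 2\lambda_\xi=-\int xQ^3\,\mathrm{Im}\,\beta\,dx+O(\varepsilon^2).$$

The last integral is $O(\varepsilon\delta)$, because $\int xQ^3dx=0$ and $\beta_x=O(\varepsilon\delta)$.

From now on $a=1+\delta y$, with $y$ and $p$ bounded, so that $k=O(\delta)$. With $\Gamma(\varphi,\Phi,a)=\varepsilon^{-1}\langle\beta,Q_a^3\rangle$ we obtain

$$\begin{aligned}
\lambda_\varphi&=2\delta y+\varepsilon y^2+k^2+\tfrac12\varepsilon\Gamma_a+O(\varepsilon\delta),\qquad \lambda_\xi=2k/a+O(\varepsilon\delta),\\
\mathcal A(Z)&=-2a-\tfrac12\Gamma_\varphi(\varphi,\Phi,a)+O(\varepsilon).
\end{aligned}\tag{14}$$

In the last line we used $\beta_\varphi=-i\beta$; the term linear in $k$ is $O(\varepsilon)$, again because $\int xQ^3dx=0$. The remainders keep their order under three derivatives in $(\varphi,y,\Phi,p)$.

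### 3.2 Collective coordinates

For $u-b$ close to a shifted and rotated $Q$, the implicit function theorem fixes $(\varphi,\xi)$ by the conditions $z\perp ie_a,ie_k$. We take $Z$ with the same $a$ and $k$ as $z$, use its multipliers in (6), and write

$$z=Z+w,\qquad w=\delta\omega,\qquad \vartheta=\varphi-\varphi_*(\Phi).$$

We work in the region $|p|\le M+1$, $r\ge1+1/M$.

First evaluate the rates of change at $w=0$, $\mu=0$. By (14) they are

$$\vartheta_t=\delta(2y+\delta\ell_1),\qquad y_t=\delta(A+\delta\ell_2),\qquad A=2(\cos\vartheta-1-R\sin\vartheta),$$

$$\ell_1=y^2+k^2/\varepsilon+\tfrac12\Gamma_a-\varphi_*'(p-\nu)+O(\delta),\qquad \ell_2=-(2+\tfrac12\Gamma_{a\varphi})y+O(\delta).$$

Consequently

$$\partial_\vartheta\ell_1+\partial_y\ell_2=-2+O(\delta). \tag{15}$$

Since $R$ is bounded below, these two rates vanish at a point $(\vartheta^\circ,y^\circ)(s)$ that is $O(\delta)$ in $C^2$. Let $V(s)$ be the value of $s_\tau$ at that point, still with $w=0$ and $\mu=0$. By (8) and (14), $V=V_0+O(\delta)$ in $C^1$. Define

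$$X=(\vartheta-\vartheta^\circ,\ y-y^\circ),\qquad n=|X|+\|\omega\|,\qquad \Sigma=n^2+\delta n+\delta|V| .$$

We assume $n\le n_0$, a small constant chosen in Section 3.5.

Now restore $w$. With $\mathcal N=\mathcal F(Z+w)-\mathcal F(Z)$, Eqs. (6) and (13) give

$$w_t=-i\mathcal N-\varepsilon w-i\mu_\varphi z+\mu_\xi z_x+\mathcal R,\qquad \mathcal R=\lambda_ae_a+\lambda_ke_k-Z_t. \tag{16}$$

Equality of the photon numbers of $z$ and $Z$ means $\langle Q,w\rangle=-\langle Z-Q,w\rangle-\frac12\langle w,w\rangle$, and there is a similar identity for $\langle iQ',w\rangle$. As $Z-Q=O(\delta)$, the function $w$ is within $O(\delta\|w\|)$ of $H_\perp$.

Pairing (16) with $ie_a$ and $ie_k$ removes $w_t$, $\varepsilon w$ and $\mathcal R$. It leaves a linear system for $\mu$ with matrix $\mathrm{diag}(-2,2)+O(\delta)$ and right-hand sides $\langle\mathcal N,e_a\rangle$ and $\langle\mathcal N,e_k\rangle$. We have $\mathcal F'(Z)=\mathcal L+O(\delta)$, and we know $\mathcal Le_a$ and $\mathcal Le_k$. Hence each of these right-hand sides, and each component of $\mu$, has the form

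$$\varepsilon\langle m,\omega\rangle+O(\varepsilon\delta\|\omega\|+\varepsilon\|\omega\|^2). \tag{17}$$

Here and below, $m$ denotes an $L^2$ function that is bounded together with its derivatives in $(\vartheta,y,s)$.

The exact equations for the coordinates are therefore

$$s_\tau=V(s)+O(n), \tag{18}$$

$$\begin{aligned}
X_{1,t}&=2\delta X_2+\varepsilon\big[\nabla\ell_1\cdot X+\langle m_1,\omega\rangle+O(\Sigma)\big],\\
X_{2,t}&=\delta\big[A(\vartheta^\circ+X_1)-A(\vartheta^\circ)\big]+\varepsilon\big[\nabla\ell_2\cdot X+\langle m_2,\omega\rangle+O(\Sigma)\big].
\end{aligned}\tag{19}$$

The gradients are taken in $(\vartheta,y)$ at $X=0$. The term $\delta|V|$ in $\Sigma$ accounts for the motion of $(\vartheta^\circ,y^\circ)$.

### 3.3 Decay of the radiation

Equations (7), (18) and (19) give

$$a_t=O(\varepsilon|X|+\varepsilon\delta\|\omega\|),\qquad k_t=O(\varepsilon\delta(|V|+n)),$$

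$$\Phi_t=O(\varepsilon(|V|+n)),\qquad \varphi_t=O(\delta|X|+\varepsilon(|V|+n)).$$

Let $a_t^0$ and $k_t^0$ be the rates given by (7) and (8) at $z=Z$. Pairing (13) with $Z$ and $-iZ_x$ shows that $(\lambda_a,\lambda_k)$ equals $(a_t^0,k_t^0)$ multiplied by a matrix $1+O(\delta)$. Moreover,

$$a_t-a_t^0=O(\varepsilon\delta\|\omega\|),\qquad k_t-k_t^0=O(\varepsilon^2\|\omega\|),$$

$$Z_a=e_a+O(\delta),\qquad Z_k=e_k+O(\delta),\qquad Z_\varphi,\ Z_\Phi=O(\varepsilon).$$

It follows that, in $H^1$,

$$\mathcal R=O(\varepsilon\delta\|\omega\|)\,e_a+O\big(\varepsilon\delta|X|+\varepsilon^2(|V|+n)\big). \tag{20}$$

The radiation energy is defined by

$$\varepsilon W=\mathcal S(Z+w)-\mathcal S(Z)-\langle\mathcal F(Z),w\rangle .$$

Its gradient in $w$ is $\mathcal N$. By (12), $W$ is comparable to $\|\omega\|^2$. The derivative $(\varepsilon W)_t$ has five contributions.

1. The Hamiltonian term gives $\langle\mathcal N,-i\mathcal N\rangle=0$.
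2. The loss gives $-\varepsilon\langle\mathcal N,w\rangle=-2\varepsilon^2W+O(\varepsilon\|w\|^3)$.
3. Phase and translation symmetry are broken only by $\beta$, and $\mathcal F(Z)=O(\varepsilon)$. Thus $\mathcal F'(Z)iZ$ and $\mathcal F'(Z)Z_x$ are $O(\varepsilon)$. The constant-coefficient part of $\mathcal N$ is orthogonal to $iw$ and $w_x$. The $\mu$ terms therefore contribute $O(|\mu|(\varepsilon\|w\|+\|w\|^2))=O(\varepsilon^2n\Sigma)$.
4. The parameters $Z,\lambda_\varphi,\lambda_\xi,\beta$ change at rate $O(\varepsilon(n+\delta))$. They enter only through terms at least quadratic in $w$, and contribute $O(\varepsilon^2n\Sigma)$.
5. By (17), $\langle\mathcal N,e_a\rangle=O(\varepsilon\|\omega\|)$. Then (20) gives $\langle\mathcal N,\mathcal R\rangle=O(\varepsilon^2(|X|\|\omega\|+n\Sigma))$.

Dividing by $\varepsilon^2$, we find

$$W_\tau=-2W+O(|X|\,\|\omega\|+n\Sigma). \tag{21}$$

### 3.4 Decay of the amplitude-phase oscillation

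By (19) and (21), $X$ and $\omega$ drive each other as strongly as they are damped. We remove one direction of this coupling by using the fact that the two oscillate at very different frequencies.

The terms of order $\delta$ in (19) conserve

$$E=X_2^2-\int_0^{X_1}[A(\vartheta^\circ+\sigma)-A(\vartheta^\circ)]\,d\sigma=X_2^2+RX_1^2+O(|X|^3+\delta|X|^2).$$

With $\dot R=R'(\Phi)(p-\nu)$, the action $E/\sqrt R$ satisfies

$$\Big(\frac{E}{\sqrt R}\Big)_\tau=\frac{2RX_1\nabla\ell_1\cdot X+2X_2\nabla\ell_2\cdot X+\dot RX_1^2-\frac{\dot R}{2R}(X_2^2+RX_1^2)}{\sqrt R}+\langle j,\omega\rangle+O(n\Sigma),$$

where $j=2(RX_1m_1+X_2m_2)/\sqrt R$.

In the numerator, the coefficients of $RX_1^2$ and $X_2^2$ are $2\partial_\vartheta\ell_1+\dot R/2R$ and $2\partial_y\ell_2-\dot R/2R$. Their mean is $-2+O(\delta)$ by (15). Up to $O(\delta n^2)$, the numerator is thus

$$-2(X_2^2+RX_1^2)+c_1(X_2^2-RX_1^2)+c_2X_1X_2,$$

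with bounded smooth $c_1(s)$ and $c_2(s)$. The last two terms are total derivatives to the required accuracy, since (19) gives

$$\delta(X_1X_2)_\tau=2(X_2^2-RX_1^2)+O(n\Sigma),\qquad \delta(X_1^2)_\tau=4X_1X_2+O(n\Sigma).$$

The same is true of $\langle j,\omega\rangle$. By (12) there is a unique $\chi\in H_\perp$ with $\langle\mathcal L\chi,f\rangle=\langle j,f\rangle$ for all $f\in H_\perp$. It obeys $\|\chi\|=O(|X|)$ and $\|\chi_t\|=O(\delta n+\varepsilon|V|)$. Equations (16), (17) and (20) give $\omega_t=-i\mathcal L\omega+O(\delta n+\varepsilon|V|)$ in $H^{-1}$. Since $\omega$ is within $O(\delta\|\omega\|)$ of $H_\perp$,

$$\varepsilon\langle i\chi,\omega\rangle_\tau=-\langle j,\omega\rangle+O(n\Sigma).$$

The corrected action

$$I=R^{-1/2}\big[E-\delta(\tfrac12c_1X_1X_2+\tfrac14c_2X_1^2)\big]+\varepsilon\langle i\chi,\omega\rangle$$

equals $E/\sqrt R+O(\delta n^2)$ and satisfies

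$$I_\tau=-2I+O(n\Sigma). \tag{22}$$

### 3.5 Equation of motion

Let $\mathcal W=I+cW$ with a small constant $c>0$. For small $n_0$ and $\delta$, this quantity is comparable to $n^2$. The cross term in (21) contributes $O(\sqrt c\,\mathcal W)$ to $\mathcal W_\tau$. Choosing first $c$, and then $n_0$ and $\delta$, we obtain from (21) and (22)

$$\mathcal W_\tau\le-\mathcal W+K\varepsilon|V(s)|^2. \tag{23}$$

Since $V$ is bounded, $n(\tau)=O(n(0)e^{-\tau/2}+\delta)$. The assumption $n\le n_0$ therefore persists if $n(0)$ is small. The bound $|p|\le M+1$ also persists, by (8) and $|\mathcal B|\le2M+O(\delta)$.

To express this without $Z$, we say that the field has *defect* at most $\varrho$ at the position $\Phi$ if, for some $\varphi$ with $|\varphi-\varphi_*(\Phi)|\le\varrho$,

$$\big\|u-b-e^{i\varphi}Q(x-\xi)e^{ik(x-\xi)}\big\|\le\varrho\delta .$$

Here $\kappa\xi=\Phi+\nu\tau$, and $k$ is the momentum of $u-b$. The function $Qe^{ikx}$ is orthogonal to $ie_a$ and $ie_k$. Hence the coordinates of Section 3.2 differ from these by $O(\varrho\delta)$, and $n=O(\varrho+\delta)$. Conversely, the defect is $O(n+\delta)$. Together with (18), this proves our first result.

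**Theorem 1.** *There are $\varrho_0,\zeta_0,K>0$, depending only on $d$ and $M$, with the following property. Assume (3) and $\zeta\ge\zeta_0$. Let the initial field have $|p|\le M$ and defect at most $\varrho\le\varrho_0$ at a position $\Phi_0$ where $r\ge1+2/M$. Then there is a position $\Phi(\tau)$, with $\Phi(0)=\Phi_0+O(\varrho\delta)$, such that the defect and the error $|s_\tau-V_0(s)|$ in Eq. (11) are both at most*

$$K\big(\varrho e^{-\tau/2}+\zeta^{-1/2}\big)$$

*for as long as $r(\Phi(\tau))\ge1+1/M$. If $|f_0-h|\ge1+1/M$, this holds for all $\tau\ge0$.*

The soliton need not start near a lattice site or move with the lattice, and the bound is unchanged after any number of phase slips.

## 4 Locking Induced by the Second Pump

In this Section we fix a point $(f_0,h,\Delta,\nu)$ with $\Delta>0$, and take $M$ sufficiently large. The value $h=0$ is allowed and represents a weak pump at large $\eta$. Each statement holds for large $\zeta$ and for all parameters that satisfy (3) and lie near this point. By a *soliton* we mean a solution covered by Theorem 1.

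### 4.1 Convergence to a locked comb

Theorem 1 leaves an error of order $\delta$, but near an equilibrium the locking is exact. Let $V_0$ have a hyperbolic zero with $r>1$. Then $V$ has a zero $s^\circ$ within $O(\delta)$ of it.

At $s=s^\circ$ and $X=0$ we have $a_t^0=k_t^0=0$, so $\lambda_a=\lambda_k=0$. We also have $\kappa\lambda_\xi=\varepsilon\nu$ and $\lambda_\varphi=0$. By (13), $b+e^{i\varphi}Z(x-\xi)$ is then an exact locked solution.

Put $D=s-s^\circ$. There is a quadratic form $\mathcal Q(D)$ whose derivative along the linearization of $V_0$ is $-|D|^2$. It is positive definite at a sink and indefinite at a saddle. For small $D$, Eq. (18) gives $\mathcal Q_\tau\le-\frac12|D|^2+O(n^2)$. In (23) we now have $|V|=O(|D|)$. Hence, for a large constant $K_1$ and small $\varepsilon$,

$$(\mathcal Q+K_1\mathcal W)_\tau\le-c\,(|D|^2+n^2). \tag{24}$$

At a sink, (24) gives exponential convergence to the locked solution in $H^1$. At a saddle, $\mathcal Q+K_1\mathcal W$ is negative at points arbitrarily close to the locked solution, which is therefore unstable.

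In either case, a soliton that remains near $s^\circ$ has $\int|D|^2d\tau<\infty$. Since $D_\tau$ is bounded, $D\to0$, and then $n\to0$ by (23). Such a soliton converges to the locked solution.

### 4.2 Hold-in range

Let $g=h\nu/\Delta$. By (9) and (11), the equilibria are given by

$$\cos\varphi_1=\nu/\Delta,\qquad f_0\cos\varphi_*=1-g,\qquad R=f_0\sin\varphi_*-h\sin\varphi_1>0,$$

with $\Phi=\varphi_*+\varphi_1$. Suppose that $|\nu|<\Delta$ and $|1-g|<f_0$, and define

$$J=f_0^2\sin^2\varphi_*-h^2\sin^2\varphi_1=f_0^2-h^2-1+2g .$$

If $J>0$, the condition $R>0$ forces $\sin\varphi_*>0$ and leaves the sign of $\sin\varphi_1$ free. If $J<0$, it forces $\sin\varphi_1<0$ and leaves the sign of $\sin\varphi_*$ free. In both cases there are two equilibria per period.

Their eigenvalues are $-1\pm\sqrt{1+2\Delta G'}$, and (10) gives $G'=-f_0\sin\varphi_*\sin\varphi_1/R$. The equilibrium whose sines have equal signs is a sink, and the other is a saddle.

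Any locked soliton has constant $s$, so $V_0(s)=O(\delta)$ by Theorem 1. It therefore lies near an equilibrium, and Section 4.1 identifies it.

**Theorem 2.** *Suppose $|\nu|<\Delta$, $|1-g|<f_0$ and $J\ne0$. Then Eq. (1) has $\eta$ exponentially stable locked solitons, centered at*

$$\theta=\frac1\eta\Big\{\nu\tau+2\pi l+\mathrm{sgn}(J)\Big[\arccos\frac{1-g}{f_0}+\arccos\frac\nu\Delta\Big]+O(\zeta^{-1/2})\Big\},\qquad l=0,\dots,\eta-1. \tag{25}$$

*All other locked solitons are unstable. There is no locked soliton if $|\nu|>\Delta$ or $|1-g|>f_0$.*

Equation (25) extends the site formula of [1] to detuned and strong second pumps, and selects the stable member of each pair of sites. When $f_0>1+h$, the hold-in range is $|\nu|<\Delta$. Its half-width in physical units is $D_2\eta^2f_1\,\mathrm{sech}(\pi\kappa/2)$, which stays linear in $F_1$ although the force is no longer sinusoidal. The theorem also includes solitons that neither pump could sustain alone.

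The point $J=0$ lies inside the range precisely when $|f_0-h|<1<f_0+h$. At the stable site $R=\big|f_0|\sin\varphi_*|-h|\sin\varphi_1|\big|$, which tends to zero as $J\to0$. The site then reaches the edge of the dark fringe $r<1$, where gain cannot balance loss. On the other side of $J=0$, it lies on the opposite flank of that fringe.

Comparable pumps thus do permit stable locking, but their hold-in range consists of two separate branches. For $f_0=h>1/2$, the break is at $\nu=d\eta^2$, where the soliton spectrum is centered midway between the pumps.

### 4.3 Pull-in range

Let $f_0>1+h$, so that Theorem 1 holds for all times. Then $f_0^2\sin^2\varphi_*-h^2\sin^2\varphi_1\ge f_0^2-(1+h)^2>0$ everywhere, so $\sin\varphi_*>0$. By (10), $\varphi_1$ increases monotonically, and $G$ has one maximum and one minimum per period. Also by (10), $G=-U'$ with the periodic function

$$U=(R-\varphi_*)/h .$$

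For $h=0$ we take $U=-\sin\varphi_1$. Equation (11) is then a pendulum of the kind studied by Tricomi [15]. We repeat the classical argument for this $U$.

The flow on the cylinder has divergence $-2$. It therefore has no contractible closed orbit or saddle loop, and at most one closed invariant curve around the cylinder. If that curve is a periodic orbit, which we call *running*, it is hyperbolic and attracting. On any such curve $\Phi_\tau$ keeps one sign, because a particle that turns around has lost the energy needed to pass that point again.

Take $\Phi_\tau\ge0$; the other sign is analogous. The kinetic energy $T=\Phi_\tau^2/2$ obeys

$$dT/d\Phi=-2\sqrt{2T}+2\Delta G-2\nu. \tag{26}$$

A nonnegative periodic solution of (26) is a strict subsolution for every smaller $\nu$. Zero is a strict subsolution for $\nu<-\Delta$, and large constants are supersolutions. Positive periodic solutions also persist under small changes of $\nu$.

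Running orbits with $\Phi_\tau>0$ therefore exist exactly on a half-line $\nu<\nu_-$, with $\nu_-\ge-\Delta$, and no loop in this direction exists for $\nu>\nu_-$. At $\nu_-$, their monotone limit is a periodic solution of (26) that touches zero. Averaging (26) shows that the mean of $|\Phi_\tau|$ over $\Phi$ equals $-\nu_-$, so $\nu_-<0$. The opposite direction gives a threshold $0<\nu_+\le\Delta$.

To estimate the thresholds, consider $H=T+2\Delta U$ on the limiting solution. It satisfies $|dH/d\Phi|=2\big||\Phi_\tau|-|\nu_\pm|\big|$, so it varies by at most $4\pi|\nu_\pm|$. It is at least $2\Delta U_{\max}$ at the top of the potential, and at most this value where $T=0$. Hence $|\Phi_\tau|$ differs from $2\sqrt{\Delta(U_{\max}-U)}$ by at most $\sqrt{8\pi|\nu_\pm|}$. Averaging gives

$$\big|\,|\nu_\pm|-\nu_0\big|\le\sqrt{8\pi|\nu_\pm|},\qquad \nu_0=\frac{\sqrt\Delta}{\pi}\int_0^{2\pi}\sqrt{U_{\max}-U}\,d\Phi. \tag{27}$$

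At the minimum of $H$ we have $|\Phi_\tau|=|\nu_\pm|$ and $H\le2\Delta U_{\max}$, which gives in addition

$$\nu_\pm^2\le4\Delta\,(U_{\max}-U_{\min}). \tag{28}$$

It remains to return to the LLE. Exclude the values $\nu=\nu_\pm$ and $\nu=\pm\Delta$. By the Poincaré-Bendixson theorem, every limit set of (11) is then the sink, the saddle or the running orbit, whichever of these exist. They form no cycles, because there is no saddle loop. The flow therefore has a smooth Lyapunov function that takes distinct values on these sets and decreases strictly elsewhere [16].

Outside any given neighborhood of these sets, the decrease survives a sufficiently small perturbation of the vector field. A perturbed trajectory consequently ends up staying near one of them. By Theorem 1 this applies to $s(\tau)$, and near an equilibrium Section 4.1 gives convergence.

We say that a soliton *slips* if $s(\tau)$ eventually stays in a prescribed small neighborhood of the running orbit. Its $|\Phi|$ then grows linearly in time.

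**Theorem 3.** *Let $f_0>1+h$. There are thresholds $-\Delta\le\nu_-<0<\nu_+\le\Delta$, satisfying (27) and (28), such that the following holds for all solitons of Theorem 1.*

1. *If $\nu_-<\nu<\nu_+$, every soliton converges in $H^1$ to an exact locked solution. The limit is either one of the stable states (25) or one of the unstable states between them.*
2. *If $\nu_+<\nu<\Delta$ or $-\Delta<\nu<\nu_-$, every soliton either converges to a locked solution or slips. Each behavior occurs for an open set of initial fields.*
3. *If $|\nu|>\Delta$, every soliton slips.*

By (28), both bistable intervals are present whenever $\Delta>4(U_{\max}-U_{\min})$. By (27), $|\nu_\pm|=\nu_0[1+O(\Delta^{-1/4})]$ for a deep lattice, at fixed $f_0$ and $h$.

For $h\to0$, the condition becomes $\Delta>8$, and $\nu_0=(4/\pi)\sqrt{2\Delta}$. This is the form of the retrapping current of an underdamped Josephson junction [17]. The hold-in range then grows as the square root of the injected power, while the range of certain capture grows only as its fourth root.

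### 4.4 Tuning the repetition rate

Suppose that $\nu$ is changed in a step, with the pump phase kept continuous. By (5), $b$ changes by $O(\varepsilon^2\sqrt L)$ in $H^1$. The defect and $p$ therefore change by $o(\delta)$, and Theorem 1 can be restarted.

Under a finite staircase of small, well-separated steps, the soliton follows its current attractor for as long as that attractor exists. In the setting of Theorem 3, a locked comb can thus be tuned over any compact part of $|\nu|<\Delta$, with its repetition rate shifted by exactly $\gamma\nu/\eta$ in angular frequency. A slipping comb keeps slipping until the tuning reaches $\nu_\pm$, and it locks once $\nu$ is inside $(\nu_-,\nu_+)$. This establishes, within the LLE, a hysteresis loop of the kind reported in [3].

## 5 Conclusion

We have derived the motion of a Kerr soliton in the lattice of two pumps of arbitrary ratio, with an error bound uniform in time. The resulting potential determines the stable sites, the hold-in range and its splitting for comparable pumps. For a dominant main pump it also determines the pull-in range and the interval of bistability.

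The results concern one soliton, second-order dispersion and bounded $\Delta$, and we have not computed the required detuning $\zeta_0$. Interactions between solitons, and the fate of a soliton driven into the dark fringe, lie outside the present analysis.
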